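\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Hone}{\mathbb H^1}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator*{\osc}{osc}

\begin{document}

\title[Minimal graphs in $\Hone$: a short proof of regularity]
{A short proof of the regularity of non-characteristic minimal graphs in the Heisenberg group $\Hone$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Capogna, Citti and Manfredini states that limits of uniformly Lipschitz Riemannian minimal intrinsic graphs in $\Hone$ are smooth along their Legendrian foliation. We give an elementary proof, based on one integration by parts and on the flows of the approximating graphs. It yields Lipschitz continuity of the intrinsic gradient. The original statement also asserts H\"older continuity of the full Euclidean gradient. We show by an explicit example that this assertion is false.
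\end{abstract}

\keywords{minimal surfaces, sub-Riemannian geometry, vanishing viscosity}

\maketitle

\section{Introduction}

In polarized coordinates, the first Heisenberg group $\Hone$ is $\R^3$ with the left-invariant frame
$$\mathcal S=\p_3,\qquad \mathcal X=\p_1+x_3\p_2,\qquad \mathcal Y=[\mathcal S,\mathcal X]=\p_2 .$$
Declaring the {\it horizontal} fields $\mathcal S,\mathcal X$ orthonormal gives the sub-Riemannian structure and its Carnot-Carath\'eodory distance $d_0$. Declaring $\mathcal S,\mathcal X,\e\mathcal Y$ orthonormal, for $\e>0$, gives a Riemannian metric $g_\e$.

An {\it intrinsic graph} is a surface $x_3=u(x_1,x_2)$ over an open set $\Om\subset\R^2$. Its horizontal curves form the {\it Legendrian foliation}. They project onto the integral curves of
$$X_u=\p_1+u\,\p_2 ,$$
which we call the {\it leaves} of $u$.

\bigskip

\paragraph{\bf Minimal surfaces and Riemannian approximants}
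The sub-Riemannian minimal surface equation for an intrinsic graph reads
\begin{equation}\label{eq0}
X_u\left(\frac{X_uu}{\sqrt{1+|X_uu|^2}}\right)=0 .
\end{equation}
With the notation $\nabla_\e=(X_u,\e\p_2)$, minimality with respect to $g_\e$ is expressed by
\begin{equation}\label{eqe}
L_\e u:=X_u\nu_1+\e\,\p_2\nu_2=0,\qquad\text{where}\quad
\nu=(\nu_1,\nu_2)=\frac{\nabla_\e u}{\sqrt{1+|\nabla_\e u|^2}} .
\end{equation}
Pauls \cite{pau:minimal} and Cheng, Hwang and Yang \cite{chy} constructed sub-Riemannian minimal surfaces as limits of Riemannian ones. This motivates the following notion, taken from \cite[Definition 1.1]{CCM}.

\begin{definition}\label{visc}
A function $u\in Lip(\Om)$ is a vanishing viscosity solution of \eqref{eq0} if it is the locally uniform limit of a sequence $u_j\in C^\infty(\Om)$ which is bounded in $Lip(\Om)$ and satisfies $L_{\e_j}u_j=0$ for some positive numbers $\e_j\to0$.
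\end{definition}

Function spaces are Euclidean unless we say otherwise.

\bigskip

\paragraph{\bf Regularity results}
The main theorem of Capogna, Citti and Manfredini \cite[Theorem 1.3]{CCM} (we quote the arXiv version throughout) makes two assertions about a vanishing viscosity solution $u$.
\begin{itemize}
\item[(A)] For all $k\in\N$, $p>1$ and $\alpha\in(0,1)$, the function $X_u^ku$ belongs to $W^{1,p}_\loc(\Om)$ and to $C^\alpha_\loc(\Om)$. Moreover $X_u^2u=0$ at every point.
\item[(B)] For all $\alpha\in(0,1)$, the function $u$ is locally of class $C^{1,\alpha}$.
\end{itemize}
In \cite{CCM}, assertion (B) is stated for the Euclidean gradient. {\it In that form it is false}, so the theorem cannot be proved exactly as printed. It has also been quoted in an intrinsic form, for instance in \cite{Galli}. By intrinsic $C^{1,\alpha}$ regularity we mean that $X_uu$, as a function on the graph, is locally $\alpha$-H\"older continuous for the distance $d_0$.

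We prove (A) and the intrinsic form of (B), including the endpoints $p=\infty$ and $\alpha=1$, and we disprove the Euclidean form of (B).

\begin{theorem}[Regularity]\label{main}
Let $u$ be a vanishing viscosity solution of \eqref{eq0}. The derivatives $X_u^ku$ exist at every point of $\Om$ in the Lie sense, agree a.e. with the weak derivatives, and satisfy
\begin{equation}\label{concl}
X_uu\in Lip_\loc(\Om),\qquad X_u^ku\equiv0\quad\text{for all }k\ge2 .
\end{equation}
In particular, for all $k\geq 0$, $1\le p\le\infty$ and $0<\alpha\le1$, one has $X_u^ku\in W^{1,p}_\loc(\Om)\cap C^{0,\alpha}_\loc(\Om)$, and $u$ is of intrinsic class $C^{1,\alpha}$.
\end{theorem}

\begin{theorem}[Sharpness]\label{example}
The function
\begin{equation}\label{corner}
u(x_1,x_2)=\frac{\max\{x_2,2x_2\}}{x_1}
\end{equation}
is a vanishing viscosity solution of \eqref{eq0} in $\Om=(1,2)\times(-1,1)$. Neither $u$ nor $X_uu$ is differentiable at any point of the segment $x_2=0$.
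\end{theorem}

Thus Lipschitz continuity cannot be improved to $C^1$, either for $u$ or for $X_uu$. We also recover the foliation result \cite[Corollary 1.6]{CCM}. In our argument it precedes the regularity theorem.

\begin{proposition}[Legendrian foliation]\label{foliation}
Every leaf of a vanishing viscosity solution $u$ has the form $\gamma(t)=(t,y(t))$, where $y$ is a polynomial of degree at most two. Equivalently, $\frac{d^2}{dt^2}u(\gamma(t))=0$.
\end{proposition}

\paragraph{\bf Comparison with other regularity results}
The proof in \cite{CCM} establishes Sobolev estimates of every order for \eqref{eqe}, uniformly in $\e$. It combines the Moser iteration of \cite{CCM2}, a lifting and freezing procedure, bounds on fundamental solutions, and a bootstrap. We neither use nor reprove those higher order estimates. Barbieri and Citti \cite{BC} extended the method to other three-dimensional structures. Their main theorem concerns only the derivatives $X_u^ku$, and they remark that no regularity is gained across the leaves.

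A second line of work starts from critical points of the sub-Riemannian area. See \cite{chy:regular,GalliRitore} for $C^1$ surfaces and \cite{Galli,NSC,GioRitore} for Lipschitz ones. The closest result, and the shortest earlier route to (A) that we know, is due to Nicolussi and Serra Cassano \cite[Theorem 1.2]{NSC}. They show that if $u$ is a locally Lipschitz weak solution of \eqref{eq0}, then $X_uu$ is locally Lipschitz and constant on the leaves. So the endpoint regularity \eqref{concl} is theirs for weak solutions. To reach Theorem \ref{main} in this way, one first passes to the limit in the nonlinear terms of \eqref{eqe}. One then transports the weak equation by a flow which is only bi-Lipschitz, and localizes it to individual leaves. Our proof omits these steps. It uses no weak formulation of \eqref{eq0} and no compactness of the gradients in $\Om$, and its only change of variables is smooth.

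Non-smooth minimal surfaces obtained by patching smooth ones are well known \cite{pau:obstructions,chy,Rito}. The content of Theorem \ref{example} is that a corner can arise in the limit of uniformly Lipschitz Riemannian minimal intrinsic graphs. To our knowledge this has not been observed before.

\bigskip

\paragraph{\bf Sketch of the proof and final remarks}
The proof of Theorem \ref{main} has three steps.
\begin{itemize}
\item A Caccioppoli inequality bounds $\p_2\nu$ in $L^2_\loc$. By \eqref{eqe}, it follows that $X_u\nu_1=O(\e)$ in $L^2_\loc$.
\item Hence, within distance $\e_j$ of any given point, $u_j$ has a leaf along which $\nu_1$ is almost constant. These leaves converge to a parabola, which is the leaf of $u$ through that point.
\item Along a parabola, $X_uu$ equals a second difference with fixed step. It therefore inherits the Lipschitz dependence of the leaves on their initial point.
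\end{itemize}
The inequality in the first step is a version of the $L^2$ estimate in \cite[Section 3]{CCM2}, and we prove it in full. Flow coordinates are used for the limit equation in \cite{GalliRitore,Galli,NSC}, and the link between parabolic leaves and Lipschitz continuity of $X_uu$ is in \cite[Section 4]{NSC}. The simplification comes from the second step, where we work with the leaves of the smooth approximants.

The surfaces which approximate \eqref{corner} are, up to isometries, dilations of an entire minimal graph discovered by Daniel \cite[Example 8.4]{Daniel}. We check their minimality directly.

Beyond calculus, the proofs use only Rademacher's theorem and the basic theory of ordinary differential equations.

\section{Preliminaries}

In this section $u$, $u_j$ and $\e_j$ are as in Definition \ref{visc}. Throughout the paper we write
$$F(q)=\frac{q}{\sqrt{1+q^2}},\qquad q\in\R .$$

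\subsection{Leaves and Lie derivatives}\label{lie}
Since $u$ is Lipschitz, each point $x\in\Om$ lies on exactly one leaf $t\mapsto(t,y(t))$. Here $y$ is the maximal solution of
\begin{equation}\label{ode}
y'(t)=u(t,y(t)),\qquad y(x_1)=x_2 .
\end{equation}
We also refer to $y$ itself as the leaf. The {\it Lie derivative} $X_ug(x)$ of a function $g$ is the derivative of $t\mapsto g(t,y(t))$ at $t=x_1$, when this exists.

If $g$ is locally Lipschitz, then by Rademacher's theorem it is differentiable a.e., and its pointwise and weak gradients agree. By the chain rule, the Lie derivative then exists a.e. and coincides with the weak derivative $\p_1g+u\,\p_2g$.

\subsection{Localization}\label{local}
Given $x_0=(t_0,s_0)\in\Om$, fix a closed square $Q\subset\Om$ with center $x_0$ and sides of length $2\rho$ parallel to the axes. By Definition \ref{visc} there is a constant $M$ such that
\begin{equation}\label{M}
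|u_j|+|\nabla u_j|+|X_{u_j}u_j|\le M\quad\text{in $Q$, for all $j$.}
\end{equation}
Hence $u$ is bounded by $M$ and $M$-Lipschitz in $Q$. Set
$$r=\frac{\rho}{2M+2},\qquad I=[t_0-r,t_0+r],\qquad B=I\times[s_0-r,s_0+r].$$
In $Q$ the leaves have slope at most $M$ in absolute value, and $r+2Mr<\rho$. So every leaf of $u$ or of $u_j$ through a point of $B$ is defined, and stays in $Q$, for all $t\in I$.

\section{A Caccioppoli type inequality for the approximating PDE}

The following is the only a priori estimate that we need.

\begin{lemma}\label{cacc}
Let $u$ be a smooth solution of $L_\e u=0$ in $\Om$, and set $v=\p_2u$. For every $\phi\in C_0^\infty(\Om)$,
\begin{equation}\label{key}
\|\phi\,X_u\nu_1\|_{L^2}\le\e\,\|\phi\,\p_2\nu\|_{L^2}
\le\e\,\big(\|v^2\phi\|_{L^2}+2\|v\,\nabla_\e\phi\|_{L^2}\big).
\end{equation}
\end{lemma}

\begin{proof}
Set $w=\p_2\nu$. Equation \eqref{eqe} says that $X_u\nu_1=-\e w_2$, which gives the first inequality. Differentiating \eqref{eqe} in $x_2$ yields
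$$\p_1w_1+\p_2(u\,w_1)+\e\,\p_2w_2=0,$$
that is, $\int w\cdot\nabla_\e\psi=0$ for every $\psi\in C_0^\infty(\Om)$. Choose $\psi=v\phi^2$. Since $\nabla_\e v=\p_2\nabla_\e u-(v^2,0)$, we obtain
\begin{equation}\label{tested}
\int\phi^2\,w\cdot\p_2\nabla_\e u=\int\phi^2v^2w_1-2\int v\phi\;w\cdot\nabla_\e\phi .
\end{equation}
By the chain rule $w=H\,\p_2\nabla_\e u$, where $H$ is the Hessian of $\sqrt{1+|\xi|^2}$ at $\xi=\nabla_\e u$. The eigenvalues of this symmetric matrix are $(1+|\xi|^2)^{-1/2}$ and $(1+|\xi|^2)^{-3/2}$. Both lie in $(0,1]$, so $H^2\le H$ and $|w|^2\le w\cdot\p_2\nabla_\e u$. Now \eqref{tested} and the Cauchy-Schwarz inequality give
$$\|\phi w\|_{L^2}^2\le\|\phi w\|_{L^2}\big(\|v^2\phi\|_{L^2}+2\|v\,\nabla_\e\phi\|_{L^2}\big),$$
which proves the second inequality.
\end{proof}

\section{Regularity of the viscosity solution}

Let $u$ be a vanishing viscosity solution. Fix $x_0\in\Om$, and let $Q,M,r,I,B$ be as in Section \ref{local}. The letter $C$ denotes constants independent of $j$.

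\begin{proof}[Proof of Proposition \ref{foliation}]
Let $\nu^j$ be the vector associated with $u_j$ and $\e_j$ in \eqref{eqe}. Apply Lemma \ref{cacc} with a fixed $\phi$ equal to $1$ on $Q$. Since $u_j$ and $\p_2u_j$ are uniformly bounded on the support of $\phi$, we get
\begin{equation}\label{small}
\int_Q|X_{u_j}\nu^j_1|^2\le C\e_j^2 .
\end{equation}

For $|s-s_0|\le r$, let $y_j(\cdot,s)$ be the leaf of $u_j$ through $(t_0,s)$. The function $y_j$ is smooth, and for $t\in I$
$$\p_sy_j(t,s)=\exp\int_{t_0}^t\p_2u_j(\sigma,y_j(\sigma,s))\,d\sigma\ge e^{-Mr}.$$
We may therefore substitute $x=(t,y_j(t,s))$ in \eqref{small}. For $j$ so large that $\e_j\le r$, this gives
$$\int_{s_0}^{s_0+\e_j}\!\!\int_I\Big|\frac{d}{dt}\,\nu_1^j(t,y_j(t,s))\Big|^2dt\,ds\le C\e_j^2 .$$
Choose $s_j\in[s_0,s_0+\e_j]$ for which the inner integral is at most $C\e_j$, and set $\eta_j=y_j(\cdot,s_j)$. By the Cauchy-Schwarz inequality,
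\begin{equation}\label{osc}
\osc_{t\in I}\ \nu_1^j(t,\eta_j(t))\le C\sqrt{\e_j}.
\end{equation}

Along this leaf $\eta_j'=u_j$ and $\eta_j''=X_{u_j}u_j$. By \eqref{M} we have $|\eta_j''|\le M$ and, uniformly on $I$,
$$\nu_1^j=\frac{\eta_j''}{\sqrt{1+(\eta_j'')^2+\e_j^2(\p_2u_j)^2}}=F(\eta_j'')+O(\e_j^2).$$
Since $F'\ge(1+M^2)^{-3/2}$ on $[-M,M]$, it follows from \eqref{osc} that $\osc_I\eta_j''\to0$. So, along a subsequence, $\eta_j''$ converges uniformly on $I$ to a constant $a$. Moreover $\eta_j(t_0)=s_j\to s_0$ and $\eta_j'(t_0)=u_j(t_0,s_j)\to u(x_0)$. Hence $\eta_j$ converges in $C^2(I)$ to
$$y(t)=s_0+u(x_0)(t-t_0)+\frac a2\,(t-t_0)^2 .$$
Because $u_j\to u$ uniformly on $Q$, the equation $\eta_j'=u_j(t,\eta_j)$ passes to the limit. By uniqueness in \eqref{ode}, $y$ coincides on $I$ with the leaf of $u$ through $x_0$.

As $x_0$ is arbitrary, every leaf satisfies $y'''=0$ on its whole interval of definition.
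\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $y_x$ be the leaf through $x\in\Om$, and let $a(x)$ be its constant second derivative. Since $u(t,y_x(t))=y_x'(t)$, the Lie derivative $X_uu$ exists everywhere and equals $a$. The function $a$ is constant on each leaf, so the Lie derivatives $X_u^ku$ vanish everywhere for $k\ge2$.

To see that $a$ is Lipschitz near $x_0$, take $x,z\in B$. Then
$$|y_x(x_1)-y_z(x_1)|\le|x_2-z_2|+|y_z(z_1)-y_z(x_1)|\le(1+M)|x-z| .$$
Since $|y_x'-y_z'|\le M|y_x-y_z|$ on $I$, Gronwall's lemma gives
$$\max_I|y_x-y_z|\le(1+M)e^{2Mr}|x-z| .$$
As $y_x$ has degree at most two,
$$a(x)=\frac{y_x(t_0+r)-2y_x(t_0)+y_x(t_0-r)}{r^2},$$
and likewise for $z$. Therefore
$$|a(x)-a(z)|\le\frac{4(1+M)e^{2Mr}}{r^2}\,|x-z|\qquad\text{for all }x,z\in B .$$
This proves \eqref{concl}. Both $u$ and $a$ are locally Lipschitz, so by Section \ref{lie} the identities $X_uu=a$ and $X_ua=0$ also hold for the weak derivatives.

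Finally, locally Lipschitz functions belong to every $W^{1,p}_\loc$ and every $C^{0,\alpha}_\loc$. On compact sets the Euclidean distance is bounded by a multiple of $d_0$, so the intrinsic $C^{1,\alpha}$ regularity follows as well.
\end{proof}

\section{A viscosity solution which is not $C^1$}

For $\e>0$ let $h=h_\e$ be the solution of
\begin{equation}\label{profile}
h'=\frac{h}{\sqrt{h^2+\e^2}},\qquad h(0)=\e .
\end{equation}
The right-hand side is a smooth bounded function of $h$ which vanishes at $h=0$. Hence $h$ is smooth on all of $\R$, with $h>0$ and $0<h'<1$.

\begin{lemma}\label{exact}
Set $\tau=x_2/x_1$. The function $u_\e=\tau+h_\e(\tau)$ solves $L_\e u_\e=0$ in the half-plane $x_1>0$.
\end{lemma}

\begin{proof}
Consider the following functions of $\tau$:
$$R=\sqrt{h^2+\e^2},\qquad n=\frac{(h,\e)}{R},\qquad\lambda=R+h .$$
We have $X_{u_\e}\tau=(u_\e-\tau)/x_1=h/x_1$ and $\e\p_2\tau=\e/x_1$. Together with $h'=h/R$, this gives
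$$\nabla_\e\tau=\frac R{x_1}\,n,\qquad\nabla_\e u_\e=(1+h')\nabla_\e\tau=\mu\,n,\qquad\text{where }\mu=\frac\lambda{x_1}.$$
As $|n|=1$, we get $\nu=F(\mu)\,n$ and
$$L_\e u_\e=F(\mu)\;n'\cdot\nabla_\e\tau+F'(\mu)\;n\cdot\nabla_\e\mu .$$
The first term vanishes because $n'\cdot n=0$. For the second, note that $\nabla_\e x_1=(1,0)$ and $\lambda'=(1+h/R)h'=\lambda h/R^2$. Thus
$$n\cdot\nabla_\e\mu=\frac{\lambda'}{x_1}\,\frac R{x_1}-\frac{\lambda}{x_1^2}\,\frac hR=0 ,$$
and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{example}]
In the rectangle $\Om=(1,2)\times(-1,1)$ we have $|\tau|<1$ and $|\nabla\tau|\le\sqrt2$. Since $0<h_\e'<1$,
$$|u_\e|\le2+\e,\qquad|\nabla u_\e|\le2\sqrt2 .$$
So the family $(u_\e)_{0<\e\le1}$ is bounded in $Lip(\Om)$.

For $\tau\le0$ we have $0<h_\e(\tau)\le\e$. For $\tau>0$ we have $h_\e\ge\e$, hence $h_\e'\ge1/\sqrt2$ and $h_\e(\tau)\ge\tau/\sqrt2$. Inserting the last bound in \eqref{profile} shows that $h_\e'(\tau)\to1$ as $\e\to0$, for each $\tau>0$. By dominated convergence,
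$$\max_{0\le\tau\le1}|h_\e(\tau)-\tau|\le\e+\int_0^1(1-h_\e')\,d\tau\longrightarrow0 .$$
Therefore $u_\e$ converges uniformly in $\Om$ to $\tau+\max\{\tau,0\}$, which is the function $u$ in \eqref{corner}. By Lemma \ref{exact}, $u$ is a vanishing viscosity solution.

On the segment $x_2=0$, the one-sided derivatives of $u$ in $x_2$ are $1/x_1$ and $2/x_1$. The leaves of $u$ are the curves $x_2=cx_1$ with $c\le0$ and $x_2=cx_1^2$ with $c>0$. Hence
$$X_uu=\frac{2\max\{x_2,0\}}{x_1^2},$$
which is not differentiable on that segment either.
\end{proof}

\begin{remark}
The family $u_\e$ also shows that solutions of \eqref{eqe} with a common Lipschitz bound satisfy no interior Euclidean $C^{1,\alpha}$ estimate uniform in $\e$. Such an estimate is stated in \cite[(5.1)]{CCM}, with a reference to \cite[Proposition 2.1]{CCM}. That proposition concerns the H\"older norm of $\nabla_\e u=(X_uu,\e\p_2u)$, which gives no uniform modulus of continuity for $\p_2u$. In particular, failure of $C^1$ regularity does not by itself prevent a minimal graph from being a vanishing viscosity solution.
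\end{remark}

\end{document}
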